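\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\pol}{\mathsf{P}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\tr}[1]{\lVert #1 \rVert}
\newcommand{\tot}[1]{\llbracket #1 \rrbracket}
\newcommand{\sh}{{\bigcirc}}
\newcommand{\ctx}{\mathcal{C}}
\newcommand{\psh}{\mathcal{P}}
\newcommand{\gl}{\mathcal{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\site}{\mathbb{S}}
\newcommand{\lsite}{\mathbb{L}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sp}{\operatorname{Sp}}
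\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\iscontr}{\operatorname{isContr}}
\newcommand{\isequiv}{\operatorname{isEquiv}}
\newcommand{\hott}{\mathbf{HoTT}}
\newcommand{\ett}{\mathbf{ETT}}
\newcommand{\ssd}{\mathbf{SSD}}
\newcommand{\sag}{\mathbf{SAG}}
\newcommand{\llpo}{\mathbf{LLPO}}
\newcommand{\lpo}{\mathbf{LPO}}
\newcommand{\markov}{\mathbf{MP}}
\newcommand{\wkl}{\mathbf{WKL}}
\newcommand{\fan}{\mathbf{Fan}}
\newcommand{\cc}{\mathbf{AC}_{\N}}
\newcommand{\dc}{\mathbf{DC}}
\newcommand{\sd}{\mathbf{SD}}
\newcommand{\lc}{\mathbf{LC}}
\newcommand{\res}{\mathbf{Res}}

\title{Canonicity in the Presence of\\ Omniscience, Choice and Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that every closed natural number term of homotopy type
  theory remains provably equal to a numeral when we postulate
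  $\llpo$, weak K\"onig's lemma, Markov's principle, countable or
  dependent choice and propositional resizing, in any combination. The
  same holds for synthetic Stone duality and for synthetic algebraic
  geometry. The case of $\llpo$ over type theory with bracket types
  settles a conjecture of Rathjen and Swan. We also show that, given
  Markov's principle, a set of omniscience schemas destroys this
  property if and only if it proves $\lpo$.
\end{abstract}

\section{Introduction}

In \cite{rs}, Rathjen and Swan prove that constructive set theory with
Markov's principle and $\llpo$ has numerical witnesses for statements
of unique existence, even though it lacks the numerical existence
property. They close by conjecturing an analogue for type theory: if
$\llpo$ is postulated with a truncated disjunction, then every closed
term of type $\N$ should still be provably equal to a numeral. We call
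this property \emph{canonicity}. It is also known as propositional or
homotopy canonicity.

Behind the conjecture lies the question of which axioms can be added
to type theory without losing the values of its closed terms. The
earlier answers have the following limits.
\begin{enumerate}
\item Consistent negative axioms can be added \cite{negative}, but
  they do not assert the existence of anything.
\item Univalence can be added. This conjecture of Voevodsky was proved
  in a truncated case by Shulman \cite{shulmaninv}, and in general by
  Kapulkin and Sattler \cite{ks} and by Bocquet \cite{bocquet}; see
  \cite{chs} for cubical type theory. These proofs glue along a global
  sections functor. That method also yields the disjunction property,
  so it cannot be applied to a theory such as $\hott + \llpo$.
\item The axioms of synthetic algebraic geometry \cite{sag} and of
  synthetic Stone duality \cite{ssd} have constructive models
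  \cite{higher}. A model of this kind computes a value for each closed
  term, but does not show that the theory proves the term to have that
  value. Williams \cite{williams} raises the problem of making such
  axioms compute.
\end{enumerate}

In this paper we prove canonicity for three kinds of theories.

Firstly, we treat homotopy type theory extended by any selection of
$\llpo$, its variants $\llpo_n$, weak K\"onig's lemma, Markov's
principle, the fan theorem, countable choice, dependent choice and
propositional resizing (theorem \ref{thm:main}). The proof also works
for extensional type theory with bracket types, and the conjecture of
\cite{rs} is a special case (corollary \ref{cor:rs}).

Secondly, we treat the full axiom systems of synthetic Stone duality
(corollary \ref{cor:ssd}) and synthetic algebraic geometry (theorem
\ref{thm:sag}). Both contradict classical logic. The former combines
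$\llpo$ with continuity principles, as in Lifschitz realizability for
functions, and has dependent choice as well.

Thirdly, we locate the exact boundary for omniscience principles that
are given by propositional schemas. In the presence of Markov's
principle, a set of such principles preserves canonicity if and only
if it does not prove $\lpo$ (theorem \ref{thm:dichotomy}).

There are two main ingredients. In section \ref{sec:res} we resolve
each context by adjoining variables of contractible type. This gives a
strict functor from the syntax to Kan complexes, and lets us glue the
syntax to higher sheaves on any site built from contexts (section
\ref{sec:glue}). In section \ref{sec:site} we choose a site whose
objects are contexts equipped with a Boolean algebra $B$. A natural
number is realized by a locally constant function on the Stone space
of $B$. The witnesses for $\llpo$ and for choice are found by
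enlarging the context and the algebra, whereas a closed term is
already realized over $B = 2$, where its realizer is a single number.
The sources of the ideas involved are discussed in section
\ref{sec:connections}.

\section{Type Theories and Axioms}

Our metatheory is $\mathbf{ZFC}$ with arbitrarily large inaccessible
cardinals. As usual, we identify the syntax of a type theory with its
initial category with families. We consider two \emph{base theories}.

\begin{definition}
  $\hott$ is the following intensional Martin-L\"of type theory. Each
  type has a level $i \in \nat$, and the types of level $i$ are the
  elements of a universe $U_i$ of level $i+1$. There are $\Pi$-types
  and $\Sigma$-types, at the maximum of the levels of their arguments,
  and a unit type at each level, all with judgemental $\eta$. There
  are identity types, and types $\zero$, $\two$, $\N$ of level $0$,
  with elimination into every level and the usual judgemental
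  computation rules. Finally there are constants for function
  extensionality, univalence, propositional truncations $\tr{A}$ and
  pushouts. The last two are specified by their universal properties
  with respect to every level, so their computation rules are
  identifications.

  $\ett$ is extensional Martin-L\"of type theory without universes,
  with $\zero$, $\one$, $+$, $\Sigma$, $\Pi$, equality types, $\N$,
  the axiom $0 \neq 1$, and the bracket types of Awodey and Bauer
  \cite{ab}, which we also write as $\tr{A}$.
\end{definition}

A \emph{theory} is an extension of a base theory by countably many
constants of closed type. We write $\Gamma \vdash \phi$ if $\phi$ has
a term in context $\Gamma$. The symbols $\exists$ and $\vee$, and the
word ``surjective,'' always refer to the truncated notions. An axiom
that quantifies over types is read as a schema. The external natural
numbers are $\nat$, and $\num{k}$ is the numeral for $k \in \nat$.

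\begin{definition}
  A theory $T$ has \emph{canonicity} if for every closed term $t : \N$
  there is $k \in \nat$ such that $T \vdash t = \num{k}$.
\end{definition}

\begin{definition}
  In the following axioms $\alpha$ ranges over $\two^\N$.
  \begin{enumerate}
  \item $\markov$: if $\neg \forall k\, \alpha(k) = 0$, then
    $\exists k\, \alpha(k) = 1$.
  \item $\lpo$: $(\exists k\, \alpha(k) = 1) \vee
    \neg (\exists k\, \alpha(k) = 1)$.
  \item $\llpo_n$, for $n \geq 2$: if $\alpha$ takes the value $1$ at
    most once, then $\exists i < n\, \forall k\, \alpha(kn+i) = 0$. We
    write $\llpo$ for $\llpo_2$.
  \item $\fan$: for any family $Q$ over finite binary sequences, if
    $\forall \alpha\, \exists n\, Q(\bar\alpha n)$, then
    $\exists m\, \forall \alpha\, \exists n \leq m\, Q(\bar\alpha n)$.
  \item $\cc$: for any family of types $E$ over $\N$, if
    $\forall n\, \tr{E_n}$, then $\tr{\prod_n E_n}$.
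  \item $\dc$: for any tower of surjections $p_n : E_{n+1} \to E_n$,
    the projection $\lim E \to E_0$ is surjective, where
    $\lim E := \sum_{y : \prod_n E_n} \prod_n p_n(y_{n+1}) = y_n$.
  \item $\res$ (for $\hott$ only): every proposition is equivalent to
    one of level $0$.
  \end{enumerate}
\end{definition}

Fix a bijection between $\nat$ and the free Boolean algebra $2[X]$ on
generators $X_0, X_1, \ldots$, for which the operations and evaluation
are primitive recursive. We write $\pol$ for the type $\N$ when its
elements are viewed as Boolean polynomials. For $r : \N \to \pol$ put
\[
  Z(r) := \sum_{\alpha : \two^\N} \forall k\; r_k(\alpha) = 0,
  \qquad
  \sat(r) := \forall k\; (r_0 \vee \dots \vee r_k \neq 1).
\]
Thus $Z(r)$ is the spectrum of the Boolean algebra $\pol/(r)$, and
$\sat(r)$ says that this algebra is nontrivial.

\begin{definition}
  We consider the following further axioms.
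  \begin{enumerate}
  \item $\wkl$: if $\sat(r)$, then $\tr{Z(r)}$.
  \item A \emph{compactness axiom} is a sentence equivalent over the
    base theory to one of the form $\forall a : A\, \tr{Z(r(a))}$,
    where $A$ and $r$ are defined in the base theory, and the base
    theory proves $\forall a : A\, \sat(r(a))$.
  \item $\sd$ (Stone duality): for every $f : Z(r) \to \two$ there
    exists $p : \pol$ with $\forall z\, f(z) = p(z)$; and if
    $p : \pol$ vanishes on $Z(r)$, then
    $\exists k\; p \leq r_0 \vee \dots \vee r_k$.
  \item $\lc$ (local choice): if $\forall z : Z(r)\, \tr{E(z)}$, then
    there exist $r'$, a surjection $q : Z(r') \to Z(r)$ and an element
    of $\prod_{t} E(q(t))$.
  \end{enumerate}
\end{definition}

\begin{proposition}
  \label{prop:compact}
  $\wkl$ and each $\llpo_n$ are compactness axioms.
\end{proposition}

\begin{proof}
  For $\wkl$ take $A := \sum_r \sat(r)$. For $\llpo_n$ let $A$ be the
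  type of sequences with at most one $1$. Let $r(\alpha)$ list
  $\bigwedge_{i<n} \neg X_i$ and all $\alpha(kn+i) \wedge X_i$ with
  $i < n$. Then $\tr{Z(r(\alpha))}$ is equivalent to the conclusion of
  $\llpo_n$. Any finite part of the list has a zero, since $n \geq 2$.
\end{proof}

\begin{proposition}
  \label{prop:ssd}
  The system $\ssd$ of synthetic Stone duality \cite{ssd} is
  equivalent to $\hott + \sd + \wkl + \lc + \dc$.
\end{proposition}

\begin{proof}
  Every countably presented Boolean algebra is merely of the form
  $\pol/(r)$, so three of the four axioms of \cite{ssd} are $\sd$,
  $\lc$ and $\dc$. The other says that a map $g : B \to C$ of such
  algebras is injective if and only if the map of spectra is
  surjective. Applied to $\two \to \pol/(r)$ it gives $\wkl$.

  Conversely, the ``if'' direction follows from $\sd$. Suppose that
  $g$ is injective and $x : B \to \two$. The fibre over $x$ is the
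  spectrum of $C/(g(b) \mid x(b) = 0)$. This algebra is countably
  presented by countable choice and nontrivial by injectivity, so the
  fibre is merely inhabited by $\wkl$.
\end{proof}

\section{Simplicial Resolutions of Contexts}
\label{sec:res}

Fix a theory $T$, which in this section extends $\hott$. Let $\ctx$ be
the countable category of its finite contexts and substitutions, up to
judgemental equality. A \emph{display map} is a projection
$\Theta.A \to \Theta$. We call it \emph{contractible} if
$\Theta \vdash \iscontr(A)$.

A \emph{countable context} is the union of an increasing sequence of
finite contexts. A judgement holds in it if it holds in some finite
part. We ignore the order of declarations so long as dependencies are
respected. In particular, adding countably many declarations to a
countable context gives another one.

\begin{definition}
  An \emph{interpretation} is a functor $M$ from $\ctx$ to simplicial
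  sets that preserves the terminal object and pullbacks of display
  maps. It is \emph{acyclic} if it sends contractible display maps to
  trivial Kan fibrations. For a countable context $\Gamma$ we let
  $M(\Gamma)$ be the limit of $M$ over the finite parts of $\Gamma$.
  We write $\Map(M,N)$ for the simplicial set whose $k$-simplices are
  the natural transformations $M \to N(-)^{\Delta^k}$.
\end{definition}

\begin{lemma}
  \label{lem:res}
  For each countable context $\Gamma$ there is a cosimplicial object
  $(\Gamma^m)_{m \geq 0}$ of countable contexts over $\Gamma$ with the
  following properties, where $M_\Gamma(\Theta)_m$ denotes the set of
  substitutions $\Gamma^m \to \Theta$.
  \begin{enumerate}
  \item $\Gamma^0 = \Gamma$, and each $\Gamma^m$ extends $\Gamma$ by
    variables of contractible types.
  \item $M_\Gamma$ is an acyclic interpretation.
  \item For every acyclic interpretation $N$, evaluation at the
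    identity of $\Gamma$ is a trivial Kan fibration
    $\Map(M_\Gamma, N) \to N(\Gamma)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Every cosimplicial context defines an interpretation $M$ in this
  way. We start from the constant one, $\Gamma^m = \Gamma$. A
  \emph{problem} consists of $n \geq 1$, a contractible display map
  $\Theta.A \to \Theta$, a simplex $\theta \in M(\Theta)_n$, and a
  lift $a : \partial\Delta^n \to M(\Theta.A)$ of its boundary. So $a$
  is a compatible family of terms $a_f : A[f^*\theta]$ in $\Gamma^k$,
  indexed by the non-surjective maps $f : [k] \to [n]$.

  To solve the problem, we add to $\Gamma^m$ a variable
  $v_s : A[s^*\theta]$ for every surjection $s : [m] \to [n]$. For
  $f : [k] \to [m]$ we put
  \[
    f^* v_s :=
    \begin{cases}
      v_{sf} & \text{if $sf$ is surjective} \\
      a_{sf} & \text{otherwise.}
    \end{cases}
  \]
  This is functorial because the $a_f$ are compatible, and
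  $v_{\mathrm{id}}$ is a simplex over $\theta$ with boundary $a$.
  Nothing is added to $\Gamma^0$, since $n \geq 1$.

  We solve the countably many problems simultaneously, repeat this
  $\omega$ times, and take the union. Part 1 is clear. A problem for
  the union involves finitely many terms and equations, so it has been
  solved at a finite stage. Vertices lift as well, using a centre of
  contraction. This proves part 2.

  For part 3, suppose that $M'$ arises from $M$ by solving one
  problem. By the Yoneda lemma, to extend a transformation $M \to N$
  to $M'$ is to choose values for the $v_s$ compatibly with the
  simplicial operators. Since $v_s = s^* v_{\mathrm{id}}$, this is the
  same as choosing a solution in $N$ of the image of the problem.
  Applying this to each $N(-)^{\Delta^k}$ shows that
  $\Map(M',N) \to \Map(M,N)$ is a pullback of
  \[
    N(\Theta.A)^{\Delta^n} \longrightarrow
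    N(\Theta.A)^{\partial\Delta^n}
    \times_{N(\Theta)^{\partial\Delta^n}} N(\Theta)^{\Delta^n},
  \]
  which is a trivial fibration. At the initial stage
  $\Map(M,N) = N(\Gamma)$. The result follows because trivial
  fibrations are closed under products, pullbacks and limits of
  towers.
\end{proof}

We only added fillers for contractible types. The next lemma shows
that we have obtained horn fillers for all types.

\begin{lemma}
  \label{lem:kan}
  $M_\Gamma$ sends every display map to a Kan fibration.
\end{lemma}

\begin{proof}
  Write $M$ for $M_\Gamma$. We fill horns $\Lambda = \Lambda^n_k$ by
  induction on $n \geq 1$, for all display maps at once. Let
  $\theta \in M(\Theta)_n$ and let $a : \Lambda \to M(\Theta.A)$ lie
  over it.

  The substitution $\theta$ involves finitely many variables outside
  $\Gamma$. Enlarging this finite set and packing it into a
  $\Sigma$-type, we can write $\theta = \theta_0(v)$, where the type
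  $K$ of $v$ is contractible in $\Gamma$. The $k$th vertex map fixes
  $\Gamma$ and sends $v$ to a term $\kappa : K$ of $\Gamma$. So the
  $k$th vertex of $a$ is a term $a_k : A[\theta_0(\kappa)]$. As $K$ is
  contractible, there are in $\Gamma$ a term
  $b_0 : \prod_{w : K} A[\theta_0(w)]$ and an identification
  $b_0(\kappa) = a_k$. Put $b := b_0(v)$. This is an $n$-simplex over
  $\theta$.

  The inclusion of the vertex $k$ into $\Lambda$ is a finite composite
  of pushouts of horn inclusions of dimension less than $n$. By the
  induction hypothesis, our identification therefore extends to a lift
  $p$ of
  \[
    (\theta, b, a) : \Lambda \to M(\Theta, x : A, y : A)
  \]
  to $M(\Theta, x, y, x = y)$. The projection
  $(\Theta, x, y, x = y) \to (\Theta, x)$ is isomorphic to a
  contractible display map. Hence $(a,p)$ extends to $\Delta^n$ over
  $(\theta, b)$. The $y$-component of the extension is the required
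  filler.
\end{proof}

For a type $A$ in $\Gamma$, let $M_\Gamma(A)$ be the fibre of
$M_\Gamma(\Gamma.A) \to M_\Gamma(\Gamma)$ over the identity. It is a
Kan complex whose vertices are the terms of $A$. Since
$\sum_y a = y$ is contractible, the space of paths from $a$ to $b$ in
$M_\Gamma(A)$ is equivalent to $M_\Gamma(a = b)$. In particular, the
components of $M_\Gamma(A)$ are the terms modulo provable equality,
and they are contractible if $A$ is a set.

\begin{definition}
  $\K$ is the simplicial category whose objects are the countable
  contexts, with $\K(\Delta, \Gamma) := \Map(M_\Gamma, M_\Delta)$.
\end{definition}

For each $\Theta \in \ctx$ the assignment
$\Gamma \mapsto M_\Gamma(\Theta)$ is an enriched presheaf on $\K$. The
map $\K(\Delta,\Gamma) \to M_\Delta(\Gamma)$ is a trivial fibration,
so $\K$ is enriched in Kan complexes, and we regard it as an
$\infty$-category. The same trivial fibration gives the following.
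\begin{enumerate}
\item[(K1)] Every morphism has an underlying substitution, and every
  substitution lifts to a morphism, uniquely up to contractible
  choice.
\item[(K2)] The homotopy fibre of
  $\K(\Delta, \Gamma.A) \to \K(\Delta,\Gamma)$ over $\sigma$ is
  $M_\Delta(A[\sigma])$.
\item[(K3)] The empty context is terminal. The context
  $\bot := (u : \zero)$ is initial, since every type in it is
  contractible.
\end{enumerate}

\section{Gluing over a Site}
\label{sec:glue}

\subsection{Basic Definitions}

Let $\site$ be a small category enriched in Kan complexes, with a
simplicial functor $c \mapsto \Gamma_c$ to $\K$ and a Grothendieck
topology. The latter is the same as a topology on the homotopy
category of $\site$ \cite[Section 6.2.2]{htt}. Let $\psh$ be the
category of enriched simplicial presheaves on $\site$ with the
injective model structure. Its cofibrations are the monomorphisms, and
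it presents the $\infty$-topos of presheaves on $\site$. We write
$y(c)$ for a representable. We will use the following known results.

\begin{theorem}[Shulman; Rijke, Shulman and Spitters]
  \label{thm:ambient}
  \leavevmode
  \begin{enumerate}
  \item For any increasing sequence of sufficiently large
    inaccessibles $\kappa_i$, there are fibrant univalent universes
    $W_i$ classifying the fibrations with $\kappa_i$-small fibres.
    They make $\psh$ a model of $\Pi$, $\Sigma$, unit and identity
    types, with function extensionality and propositional resizing.
    Being object classifiers, they are closed up to equivalence under
    pushouts and truncations.
  \item The left Bousfield localization of $\psh$ at the covering
    sieves is cofibrantly generated and left exact. We call its weak
    equivalences and fibrations \emph{local}. It corresponds to an
    accessible left exact modality $\sh$, whose modal types we call
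    \emph{sheaves}: a fibration is local if and only if its fibres are
    sheaves. Sheaves are closed under $\Sigma$-types, identity types
    and products indexed by arbitrary types. The type $V_i$ of sheaves
    in $W_i$ is itself a sheaf.
  \item The cobar construction is a limit preserving endofunctor $R$
    of $\psh$. It sends objectwise Kan fibrations and objectwise
    trivial Kan fibrations to fibrations and trivial fibrations
    respectively, and there is a natural objectwise weak equivalence
    $X \to RX$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  See \cite[Sections 5--11 and Appendix A]{shulman} and
  \cite[Section 3 and Appendix A]{rss}.
\end{proof}

Define $F : \ctx \to \psh$ by
\[
  F\Theta := R\,(c \mapsto M_{\Gamma_c}(\Theta)).
\]
Then $F$ preserves the terminal object and pullbacks of display maps.
It sends display maps to fibrations, and contractible ones to trivial
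fibrations. We take $\kappa_0$ so large that all values of $F$, and
the objects $\tot{\zero}$, $\tot{\two}$, $\tot{\N}$ constructed below,
are small. For each $i$ we choose a map $FU_i \to W_0$ classifying the
image of the generic display map. Every type $A$ over $\Theta$ then
gives a type $FA$ of $\psh$ over $F\Theta$, strictly stably under
substitution, with $F(\Theta.A) \cong F\Theta.FA$.

\begin{definition}
  The category with families $\gl$ is defined as follows. A context is
  some $\Theta \in \ctx$ together with a map
  $\tot{\Theta} \to F\Theta$ in $\psh$, and a substitution is a
  commuting square. A type of level $i$ is a type $A$ of level $i$
  over $\Theta$, together with a family
  \[
    A^\bullet : FA \to V_i
  \]
  in context $\tot{\Theta}$. A term is a term $a : A$ together with an
  element $a^\bullet$ of $A^\bullet(Fa)$, its \emph{realizer}. We put
  $\tot{A} := \sum_{a : FA} A^\bullet(a)$, and context extension is
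  given by $\tot{\Theta.A} := \tot{\Theta}.\tot{A}$.
\end{definition}

\subsection{The Glued Model}

\begin{theorem}
  \label{thm:glue}
  $\gl$ is a model of $\hott$, and forgetting realizers is a strict
  morphism from $\gl$ to the syntax of $T$. If $T$ contains $\res$,
  then the same holds for $\hott + \res$.
\end{theorem}

\begin{proof}
  Each operation below is either written in the internal language of
  $\psh$ or chosen once in a generic context. It is therefore stable
  under substitution.

  \emph{Products, sums and universes.} The functor $F$ preserves
  $\Sigma$-types and unit types up to canonical isomorphism, and
  application gives a map $F(\prod_A B) \to \prod_{a : FA} FB(a)$. We
  put
  \begin{align*}
    (\textstyle\prod_A B)^\bullet(f) &:=
      \textstyle\prod_{a : FA} \prod_{a^\bullet : A^\bullet(a)}
      B^\bullet(a, a^\bullet)(f a), &
    \one^\bullet(*) &:= \one, \\
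    (\textstyle\sum_A B)^\bullet(a,b) &:=
      \textstyle\sum_{a^\bullet : A^\bullet(a)}
      B^\bullet(a, a^\bullet)(b), &
    U_i^\bullet(A) &:= FA \to V_i .
  \end{align*}
  These are sheaves. Abstraction, application, pairing and projection
  are realized by the same operations of $\psh$, so the $\beta$ and
  $\eta$ rules hold. Terms of $U_i$ correspond to types of level $i$
  by currying.

  \emph{Identity types.} The type $\sum_{b : FA} F(a = b)$ is
  contractible. So $F(a = b)$ is equivalent to the identity type of
  $FA$, with $F(\refl)$ corresponding to $\refl$, and we can transport
  along its elements. Put
  \[
    (a = b)^\bullet(p) := (p_* a^\bullet = b^\bullet).
  \]
  Then $\refl$ has a realizer, and $\tot{a = b}$ is equivalent to the
  identity type of $\tot{A}$. Let $\Theta$ be the generic context for
  the eliminator $J$, consisting of $A$, $a$, a motive $P$ and a base
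  case $d$. Let $\Theta' := (\Theta, b : A, p : a = b)$. The fibration
  $\tot{\Theta'} \to \tot{\Theta}$ has contractible fibres, so its
  section given by $\refl$ is a trivial cofibration. Hence $d^\bullet$
  extends along it to a section of $P^\bullet(FJ)$. This realizes $J$
  and satisfies the computation rule.

  \emph{Inductive types.} Factor $\emptyset \to F\zero$ and
  $1 + 1 \to F\two$ as local trivial cofibrations followed by local
  fibrations. This defines $\tot{\zero}$ and $\tot{\two}$. Their
  eliminators are realized by lifting in the generic context, as for
  $J$, because every motive is a local fibration.

  For $\N$ we work in the category of \emph{algebras}, that is,
  objects of $\psh$ with a point and an endomorphism. The constant
  presheaf $\nat$ is the initial algebra. Apply the small object
  argument to $\nat \to F\N$, using the free algebra maps on
  generating local trivial cofibrations $K \to L$. We obtain algebra
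  maps
  \[
    \nat \to \tot{\N} \to F\N,
  \]
  of which the second is a local fibration. Attaching a cell is a
  pushout in $\psh$ of $\nat \times K \to \nat \times L$, so the first
  is a local trivial cofibration. By construction, every algebra map
  into $\tot{\N}$ that is a local fibration has a section that is an
  algebra map. Now consider the type
  \[
    Y(n) := \prod_{P : \N \to U_j} \; \prod_{z : P(0)} \;
    \prod_{s : \prod_m P(m) \to P(m+1)} P(n)
  \]
  of $\gl$, with the term $\lambda P z s.\, z$ of $Y(0)$ and the maps
  $w \mapsto \lambda P z s.\, s\, n\, (w P z s)$ from $Y(n)$ to
  $Y(n+1)$. The syntactic eliminator $e : \prod_n Y(n)$ respects this
  structure judgementally. So the local fibration over $\tot{\N}$ with
  fibres $Y^\bullet(n, n^\bullet)(e\, n)$ is an algebra map. An
  algebra section of it realizes $e$ and satisfies both computation
  rules.

  \emph{Function extensionality and univalence.} An element
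  $w = (a_0, h)$ of $F(\iscontr A)$ makes $FA$ contractible. Hence
  \[
    \iscontr(A)^\bullet(w) \;=\;
    \sum_{a_0^\bullet} \prod_{a : FA} \prod_{a^\bullet}
    \big( h(a)_* a_0^\bullet = a^\bullet \big)
    \;\simeq\; \prod_{a : FA} \iscontr(A^\bullet(a)).
  \]
  In the same way, a proof that $A$ is a proposition or a set is
  realized exactly when all $A^\bullet(a)$ are propositions or sets.
  An element $w$ of $F(\isequiv f)$ makes $Ff$ an equivalence. By the
  displayed formula for the fibres of $f$ and path induction, $w$ is
  realized exactly when every
  $f^\bullet_a : A^\bullet(a) \to B^\bullet(fa)$ is an equivalence.

  Function extensionality says that products of contractible types are
  contractible, so it is realized because it holds in $\psh$.
  Univalence says that $\sum_B A \simeq B$ is contractible. The type
  of realizers of an element $(B, f, w)$ is equivalent to
  \[
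    \sum_{B^\bullet : FB \to V_i} \; \prod_{a : FA}
    A^\bullet(a) \simeq B^\bullet(fa).
  \]
  This is contractible, since $Ff$ is an equivalence and $V_i$ is
  univalent.

  \emph{Truncations.} Put $\tr{A}^\bullet(w) := \sh \tr{\tot{A}}$.
  This is a proposition, and the map $A \to \tr{A}$ is realized. If
  $P$ is a proposition of $\gl$, then $FP$ is a proposition and each
  $P^\bullet(p)$ is both a proposition and a sheaf. So a realized map
  $A \to P$ gives a map $\sh\tr{\tot{A}} \to P^\bullet(p)$ for every
  $p$. This realizes the universal property.

  \emph{Pushouts.} Let $P$ be the syntactic pushout of a span
  $B \leftarrow A \to C$ of $\gl$, and let $Q$ be the pushout of
  $\tot{B} \leftarrow \tot{A} \to \tot{C}$ in $\psh$. The image under
  $F$ of the cocone of $P$ induces $q : Q \to FP$. Let $P^\bullet(p)$
  be $\sh$ applied to the homotopy fibre of $q$ at $p$. The cocone of
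  $Q$ lies over that of $FP$, and so realizes the cocone of $P$. Let
  $D$ be a type of $\gl$ and let $g : F(P \to D)$. As $D^\bullet$
  takes values in sheaves, the type of realizers of $g$ is equivalent
  to $\prod_{u : Q} D^\bullet(g(q u))$. The realizers of the cocone
  induced by $g$ are the dependent cocones for the same family over
  $Q$. The comparison map is an equivalence by the dependent universal
  property of $Q$. By the criterion for $\isequiv$ above, the
  universal property of $P$ is realized.

  \emph{Resizing.} The constant of $T$ provides a type $Q$ of level
  $0$ and an equivalence $f : Q \to P$. Using resizing in $\psh$, let
  $Q^\bullet(x)$ be a proposition in $W_0$ equivalent to
  $P^\bullet(fx)$. It is a sheaf, and the criterion for $\isequiv$
  applies.
\end{proof}

\subsection{The Extensional Case}

Suppose instead that $T$ extends $\ett$. Then no resolutions are
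needed. Let $\K$ be the ordinary category of countable contexts and
let $M_\Gamma(\Theta)$ be the set of substitutions
$\Gamma \to \Theta$. Properties (K1)--(K3) are immediate. Given an
ordinary site $\site$ over $\K$, let $\psh$ be the usual model in
presheaves of sets, let $\sh$ be sheafification, and put
$F\Theta(c) := M_{\Gamma_c}(\Theta)$. Define $\gl$ as before, with
each $A^\bullet$ a family of sheaves over $FA$.

\begin{theorem}
  \label{thm:glueext}
  $\gl$ is a model of $\ett$, and forgetting realizers is a strict
  morphism from $\gl$ to the syntax of $T$.
\end{theorem}

\begin{proof}
  The clauses for $\Pi$, $\Sigma$, $\one$ and $\tr{-}$ are as before.
  We add
  \begin{gather*}
    (a = b)^\bullet(p) := (a^\bullet = b^\bullet), \qquad
    \zero^\bullet(w) := \sh\emptyset, \qquad
    \N^\bullet(t) := \sh \sum_{k \in \nat} (\num{k} = t), \\
    (A + B)^\bullet(w) := \sh \Big(
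    \sum_{(a,a^\bullet) : \tot{A}} (\mathsf{inl}\, a = w) +
    \sum_{(b,b^\bullet) : \tot{B}} (\mathsf{inr}\, b = w) \Big).
  \end{gather*}
  Equality reflection holds in both components. The eliminators for
  $\zero$, $+$ and $\N$, and their equations, follow from the
  universal property of $\sh$ together with case distinction or
  induction on $k$. The eliminator for $\tr{A}$ takes a constant map
  $A \to B$ to a term $e : B$ equal to all its values. Its realizer is
  obtained by factoring the constant map
  $\tot{A} \to B^\bullet(e)$ through $\sh\tr{\tot{A}}$. Finally,
  $0 \neq 1$ is realized because $\sh$ is left exact.
\end{proof}

From now on we treat both cases together. In the extensional case
homotopies are equalities and equivalences are isomorphisms.

\subsection{Realizability}

Let $T_0$ be a subtheory of $T$ whose constants have been given
realizers. To begin with, $T_0$ is the base theory. By initiality
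$T_0$ is interpreted in $\gl$, over its inclusion into $T$. The symbol
$\vdash$ will always refer to $T$.

Let $c \in \site$. \emph{Realized parameters} at $c$ for a context
$\Theta$ of $T_0$ consist of a substitution $\Gamma_c \to \Theta$ in
$T$ and a lift to $\tot{\Theta}$ of the corresponding map
$y(c) \to F\Theta$. Let $A$ be a type of $T_0$ with such parameters,
and let $a : A$ be a term of $T$ in $\Gamma_c$. A \emph{realizer of
$a$ at $c$} is a section of $A^\bullet(a)$ over $y(c)$. A
\emph{realized term} is a term together with a realizer.

Since $M_{\Gamma_c}(\Theta) \simeq F\Theta(c)$, the realized terms at
$c$ are up to homotopy the sections of $\tot{A}$ over $y(c)$. The
paths between them are the realized terms of identity types. Realized
terms can be restricted along any $d \to c$, and realizers can be
transported along identifications.

\begin{definition}
  Let $\phi$ be a proposition of $T_0$ with realized parameters at
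  $c$. We say that $c$ \emph{forces} $\phi$, and write
  $c \Vdash \phi$, if $\phi$ has a realized term at $c$.
\end{definition}

\begin{proposition}
  \label{prop:force}
  \leavevmode
  \begin{enumerate}
  \item Terms of $T_0$ take realized terms to realized terms. In
    particular, forcing is closed under deduction in $T_0$.
  \item $c \Vdash \forall x : A\, \phi(x)$ if and only if $\Gamma_c$
    proves it and $d \Vdash \phi(a)$ for every $d \to c$ and every
    realized $a : A$ at $d$. Implication is a special case.
  \item $c \Vdash \tr{A}$ if and only if $\Gamma_c$ proves it and the
    maps $d \to c$ such that $A$ has a realized term at $d$ form a
    covering sieve. Similarly, $c \Vdash \zero$ if and only if
    $\Gamma_c \vdash \zero$ and the empty sieve covers $c$.
  \item For realized terms of a set, $c \Vdash a = b$ if and only if
    $\Gamma_c \vdash a = b$ and the two realizers agree.
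  \item \label{force:seq} The space of realizers of
    $f : \prod_{n : \N} A(n)$ at $c$ is equivalent to the product over
    $k \in \nat$ of the spaces of realizers of $f(\num{k})$.
  \item \label{force:ax} Suppose that the type of a constant of $T$ is
    a closed proposition of $T_0$ which is forced at every object.
    Then the constant has a realizer, and so can be added to $T_0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Parts 1 and 4 are immediate from the construction. A fibration whose
  fibres are propositions has a section if and only if it is
  objectwise surjective, since it is then a trivial fibration. This
  gives parts 2 and 6. For part 3, note that $\sh\tr{\tot{A}}$ is the
  closure of the image of $\tot{A} \to y(c)$. Part 5 holds because
  $y(c) \times \nat \to y(c) \times \tot{\N}$ is a local equivalence
  and $A^\bullet$ is a local fibration.
\end{proof}

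\section{The Site $\lsite$}
\label{sec:site}

\subsection{Definition of $\lsite$}

Write $\two(\Gamma)$ for the Boolean algebra of terms of type $\two$
in $\Gamma$ modulo provable equality. Write $\Sp B$ for the Stone
space of an external Boolean algebra $B$.

\begin{definition}
  An object of $\lsite$ is a countable context $\Gamma$ together with
  a countable Boolean algebra $B$, possibly trivial, and a
  homomorphism $\beta : B \to \two(\Gamma)$. We write it as
  $(\Gamma; B)$. The space of morphisms
  $(\Delta; C) \to (\Gamma; B)$ is the union of those components of
  $\K(\Delta,\Gamma) \times \operatorname{Hom}(B,C)$ on which the two
  induced maps $B \to \two(\Delta)$ agree.
\end{definition}

To make $\lsite$ small we take one algebra from each isomorphism
class. By (K3), the empty context with the algebra $2$ is a terminal
object $\top$. Moreover, $(\bot; C)$ is an object for every $C$, and
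the morphisms $(\bot; C) \to (\Gamma; B)$ are, up to contractible
choice, just the homomorphisms $B \to C$.

\begin{definition}
  An extension $\Gamma'$ of $\Gamma$ is \emph{finitely satisfiable} if
  $\Gamma \vdash \tr{\Xi}$ for every finite telescope $\Xi$ over
  $\Gamma$ made of new declarations. Here we identify $\Xi$ with its
  $\Sigma$-type. The topology on $\lsite$ is generated by the
  following families.
  \begin{enumerate}
  \item A \emph{basic cover} is a single projection
    $(\Gamma'; B') \to (\Gamma; B)$, where $\Gamma'$ is a finitely
    satisfiable extension of $\Gamma$ and $B \to B'$ is injective.
  \item For $c = (\Gamma; B)$ and $e \in B$ put
    $c|e := (\Gamma, u : \beta e = 1;\; B/(\neg e))$. A
    \emph{partition} of $c$ is a family $(c|e_i \to c)_{i < m}$, where
    $m \geq 0$ and the $e_i$ are pairwise disjoint with join $1$.
  \end{enumerate}
\end{definition}

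\begin{lemma}
  \label{lem:covers}
  \leavevmode
  \begin{enumerate}
  \item Basic covers and partitions are stable under pullback.
  \item Basic covers are closed under composition. Every tower
    $c_0 \leftarrow c_1 \leftarrow \cdots$ of basic covers has a cone
    $c_\infty$ such that $c_\infty \to c_0$ is a basic cover.
  \item A proposition that is provable on a cover of $c$ is provable
    at $c$. Hence a proposition that is forced on a cover of $c$ is
    forced at $c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  To pull a basic cover back to $(\Delta; C)$, we substitute into the
  new declarations and use the algebra $C \otimes_B B'$. This is a
  pullback by (K1) and (K2). The map $C \to C \otimes_B B'$ is
  injective because surjections of Stone spaces are stable under
  pullback. For a partition we take the images of the $e_i$. It
  follows that closedness of a sieve, and the sheaf condition for a
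  presheaf of sets, can be checked on the generating families.

  If $\Gamma'$ is finitely satisfiable over $\Gamma$, then every
  proposition of $\Gamma$ provable in $\Gamma'$ is provable in
  $\Gamma$, since the proof uses a finite telescope. For a partition
  we argue by cases; if it is empty, then $\Gamma \vdash 0 = 1$. This
  proves the first claim of part 3. The second follows because the
  realizers form a sheaf.

  For part 2, let $\Gamma''$ be finitely satisfiable over $\Gamma'$.
  Any finite part of $\Gamma''$ over $\Gamma$ is contained in a
  telescope $\Xi_1, \Xi_2$ with $\Xi_1$ inside $\Gamma'$ and $\Xi_2$
  outside it. Then $\Gamma' \vdash \tr{\Xi_1, \Xi_2}$, and so $\Gamma$
  proves the same. For a tower, take the unions of the contexts and of
  the algebras. By (K1) the projections commute up to homotopy. This
  suffices for a cone, as the ordered set $\omega$ is a free category.
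\end{proof}

\subsection{Some Basic Properties of $\lsite$}

Let $I$ be $\nat$ or $2$. For $c = (\Gamma; B)$, let $O_I(c)$ be the
set of locally constant functions $\Sp B \to I$. Such a function $\nu$
is a partition of $1$ in $B$ with labels in $I$. Definition by cases
therefore gives a term $\beta(\nu)$ of type $\N$ or $\two$ in
$\Gamma$, determined up to provable equality. Note that $O_2(c) = B$.
When numbers are viewed as polynomials, $O_\nat(c)$ is the algebra
$B[X]$ of Boolean polynomials over $B$.

\begin{lemma}
  \label{lem:numbers}
  The realizers at $c$ of a term $t : \N$ are the $\nu \in O_\nat(c)$
  such that $\Gamma \vdash t = \beta(\nu)$. Numerals are realized by
  the constant functions. The same holds for $\two$ and $O_2$.
\end{lemma}

\begin{proof}
  We first check that $O_I$ is a sheaf. For partitions this is clear.
  Let $(\Gamma'; B') \to (\Gamma; B)$ be a basic cover and let $\nu'$
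  be a matching element over it. The two morphisms
  $(\bot; B' \otimes_B B') \to (\Gamma'; B')$ become homotopic in
  $(\Gamma; B)$. So $\nu'$ is constant on the fibres of
  $\Sp B' \to \Sp B$. This is a surjection of compact Hausdorff
  spaces, hence a quotient map, and $\nu'$ descends uniquely.

  The map from the constant presheaf $I$ to $O_I$ is locally
  surjective, using partitions. It is locally injective, since two
  different constants agree only when $B$ is trivial. So it is a local
  equivalence.

  Now $F\N$ is equivalent to the presheaf of terms modulo provable
  equality, which is separated by lemma \ref{lem:covers}. Hence the
  fibres of $\beta : O_\nat \to F\N$ are sheaves. Thus
  $\nat \to O_\nat \to F\N$ and $\nat \to \tot{\N} \to F\N$ both
  factor the same map as a local equivalence followed by a map whose
  fibres are sheaves. Such factorizations are unique up to
  equivalence. The argument for $\two$ is the same.
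\end{proof}

We record three consequences. Realized numbers or Booleans with the
same realizer are forced to be equal. If $c \Vdash \zero$, then $B$ is
trivial, since $O_2$ is a sheaf. Finally, any finitely many realized
numbers and Booleans are forced to be numerals on the pieces of some
partition. As the base theory computes primitive recursive functions
on numerals, such functions act pointwise on realizers.

\begin{lemma}
  \label{lem:single}
  If $c \Vdash \tr{A}$, then there is a basic cover $c' \to c$ such
  that $A$ has a realized term at $c'$.
\end{lemma}

\begin{proof}
  Let $S$ consist of those $d \to c$ such that $A$ has a realized term
  on some basic cover of $d$. By lemma \ref{lem:covers}, $S$ is a
  sieve, and it contains $d$ whenever it contains a basic cover of
  $d$. By assumption it is covering. So it suffices to show that $S$
  contains $d = (\Delta; C)$ whenever it contains a partition
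  $(d|e_i)_{i<m}$.

  Choose basic covers $d_i = (\Delta, u_i, \Xi_i;\, C_i)$ of $d|e_i$
  with realized terms $a_i$. Form $\Delta'$ from $\Delta$ by adding,
  for each declaration $v : D$ of each $\Xi_i$, a declaration
  $\hat v : \prod_{u_i : \beta e_i = 1} D$, where the earlier
  variables $w$ of $\Xi_i$ are replaced in $D$ by $\hat w(u_i)$. This
  extension is finitely satisfiable because the propositions
  $\beta e_i = 1$ are decidable. Since
  $\two(\Delta') \cong \prod_i \two(\Delta', u_i)$, we obtain a basic
  cover $d' = (\Delta'; \prod_i C_i)$ of $d$, with morphisms
  $d'|e_i \to d_i$ over $d$.

  Define $a : A$ in $\Delta'$ by cases from the $a_i$. It has a
  realizer on each $d'|e_i$, by transport. The maps
  $y(d'|e_i) \to y(d')$ are monomorphisms in the $\infty$-categorical
  sense. They cover, and their pairwise intersections are locally
  empty. So $\coprod_i y(d'|e_i) \to y(d')$ is a local equivalence,
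  and the realizers combine into a realizer of $a$ at $d'$.
\end{proof}

The next lemma is the reason for including Boolean algebras in the
site. Let $r : \N \to \pol$ be realized at $c = (\Gamma; B)$. By part
\ref{force:seq} of proposition \ref{prop:force}, its realizer is a
sequence of polynomials $\rho_k \in B[X]$. Put
\[
  B_r := B[X]/(\rho_k \mid k \in \nat), \qquad
  c_r := (\Gamma, z : Z(r);\; B_r),
\]
where $\beta$ sends $X_j$ to $z(\num{j})$.

\begin{lemma}
  \label{lem:rep}
  The variable $z$ is realized at $c_r$, and the resulting map
  $y(c_r) \to \tot{Z(r)}$ over $y(c)$ is an equivalence. Consequently,
  the realizers of $f : \prod_{z : Z(r)} A(z)$ at $c$ correspond to
  the realizers of $f(z)$ at $c_r$. If $p : \pol$ is realized by
  $\pi \in B[X]$, then $p(z)$ is realized by the class of $\pi$ in
  $B_r$.
\end{lemma}

\begin{proof}
  Let $d = (\Delta; C) \to c$. A realizer of $\alpha : \two^\N$ at $d$
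  is a sequence $\xi_j \in C$ with $\beta\xi_j = \alpha(\num{j})$. If
  $p$ is realized by $\pi$, then $p(\alpha)$ is realized by
  $\pi(\xi)$. Indeed, this can be checked on a partition where $p$ and
  the relevant values of $\alpha$ are forced to be numerals.

  So a realizer of a term $w : Z(r)$ is a sequence $\xi$ such that
  $\beta\xi_j = w(\num{j})$ for all $j$ and $\rho_k(\xi) = 0$ for all
  $k$. In other words, it is a map of $B$-algebras $B_r \to C$
  compatible with the substitution $z \mapsto w$. By (K2), the space
  of realized terms is thus the homotopy fibre of
  $\lsite(d, c_r) \to \lsite(d,c)$. The equivalence is given by
  restricting $z$ with its realizer $(X_j)_j$. The statement about $f$
  is the Yoneda lemma.
\end{proof}

\subsection{Omniscience Principles in $\gl$}

In each of the following lemmas we assume that $T$ contains the axioms
shown in brackets, and show that an axiom is forced at every object of
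$\lsite$. Its provability is then automatic. By proposition
\ref{prop:force}, it suffices to take realized parameters at an
arbitrary $c = (\Gamma; B)$ that forces the hypotheses, and to show
that $c$ forces the conclusion.

\begin{lemma}[$\markov$]
  \label{lem:mp}
  $\markov$ is forced.
\end{lemma}

\begin{proof}
  Let $\alpha$ be realized by $(e_k)_k$, and suppose that
  $c \Vdash \neg \forall k\, \alpha(k) = 0$. The object
  $(\bot; B/(e_k \mid k \in \nat))$ over $c$ forces
  $\forall k\, \alpha(k) = 0$. So it forces $\zero$, and its algebra
  is trivial. Hence $e_0 \vee \dots \vee e_m = 1$ for some $m$. On
  each piece of a suitable partition of $c$ we can therefore force
  $\alpha(\num{k}) = 1$ for some $k \leq m$.
\end{proof}

\begin{lemma}
  \label{lem:compact}
  Every compactness axiom of $T$ is forced.
\end{lemma}

\begin{proof}
  We are given a realized $r$ with $c \Vdash \sat(r)$ and
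  $\Gamma \vdash \tr{Z(r)}$. Let $s \in \Sp B$. Since primitive
  recursive functions act pointwise on realizers, we have
  $\rho_0(s) \vee \dots \vee \rho_k(s) \neq 1$ in $2[X]$ for every
  $k$. By compactness of Cantor space, the $\rho_k(s)$ have a common
  zero. So $\Sp B_r \to \Sp B$ is surjective. Hence $c_r \to c$ is a
  basic cover, and $Z(r)$ has the realized term $z$ at $c_r$.
\end{proof}

\subsection{Countable and Dependent Choice in $\gl$}

To realize a choice function we need an internal function, but we only
need realizers for its values at numerals. We will choose these values
first, and then adjoin a function that takes them.

\begin{lemma}[$\cc$]
  \label{lem:cc}
  $\cc$ is forced.
\end{lemma}

\begin{proof}
  Suppose that $c \Vdash \forall n\, \tr{E_n}$. By lemma
  \ref{lem:single} there is a tower of basic covers
  $c = c_0 \leftarrow c_1 \leftarrow \cdots$ with a realized term
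  $x_k : E_{\num{k}}$ at $c_{k+1}$. Restrict all these terms to the
  cone $c_\infty$ of lemma \ref{lem:covers}. Leaving the algebra
  unchanged, extend the context of $c_\infty$ by
  \[
    f : \textstyle\prod_n E_n, \qquad
    q_k : f(\num{k}) = x_k \quad (k \in \nat).
  \]
  This extension is finitely satisfiable. Indeed, some $f$ merely
  exists by $\cc$, and we can change finitely many of its values
  because $\N$ has decidable equality. On the resulting basic cover of
  $c$, each $f(\num{k})$ has a realizer by transport along $q_k$. So
  $f$ has a realizer by part \ref{force:seq} of proposition
  \ref{prop:force}.
\end{proof}

\begin{lemma}[$\dc$]
  \label{lem:dc}
  $\dc$ is forced.
\end{lemma}

\begin{proof}
  Suppose that $c = c_0$ forces every $p_n$ to be surjective, and let
  $x_0 : E_0$ be realized at $c$. By lemma \ref{lem:single} we can
  recursively choose basic covers $c_{k+1} \to c_k$ and realized terms
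  \[
    x_{k+1} : E_{\num{k+1}}, \qquad h_k : p_{\num{k}}(x_{k+1}) = x_k
  \]
  at $c_{k+1}$. Restrict them to $c_\infty$. The homotopies of the
  cone identify the two restrictions of $x_k$, the direct one and the
  one through $c_{k+1}$. Composing the $h_k$ with these paths, we
  obtain realized terms $x_k$ and $h_k$ of the displayed types at
  $c_\infty$, for all $k$ at once.

  Extend the context by a variable $(f, g) : \lim E$ and, for each
  $k \in \nat$, by variables $q_k$ and $s_k$. Here
  $q_k : f(\num{k}) = x_k$, and $s_k$ identifies $g(\num{k})$ with
  $h_k$ over $q_{k+1}$ and $q_k$. Let $L_m$ be the limit of the finite
  tower $E_{\num{0}} \leftarrow \dots \leftarrow E_{\num{m}}$. The
  variables $(f,g)$, $q_0, \ldots, q_m$, $s_0, \ldots, s_{m-1}$
  describe a point in a fibre of $\lim E \to L_m$. This map is
  surjective, by $L_m \simeq E_{\num{m}}$ and $\dc$ for the tower
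  starting at $m$. So the extension is finitely satisfiable.

  Transport along $q_k$ gives a realizer of $f(\num{k})$ for which
  $q_k$ is realized. Transport along $s_k$ then gives a realizer of
  $g(\num{k})$. By part \ref{force:seq} of proposition
  \ref{prop:force}, $((f,g), q_0)$ is a realized term of the fibre of
  $\lim E \to E_0$ over $x_0$, on a basic cover of $c$.
\end{proof}

\subsection{Continuity and Local Choice in $\gl$}

\begin{lemma}[$\fan$]
  \label{lem:fan}
  $\fan$ is forced.
\end{lemma}

\begin{proof}
  Identify $\two^\N$ with $Z(r)$, where $r$ is constantly $0$. By
  hypothesis $c_r \Vdash \exists n\, Q(\bar z n)$. By lemma
  \ref{lem:single} there is a realized witness $n$ on a basic cover of
  $c_r$. Its realizer is bounded by some $m \in \nat$. Hence
  $\exists n \leq \num{m}\, Q(\bar z n)$ is forced on that cover, and
  so at $c_r$. Now apply lemma \ref{lem:rep}.
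\end{proof}

\begin{lemma}[$\sd$]
  \label{lem:sd}
  $\sd$ is forced.
\end{lemma}

\begin{proof}
  Let $f : Z(r) \to \two$ be realized at $c$. The realizer of $f(z)$
  at $c_r$ is the class of some $\pi \in B[X]$. The term
  $p := \beta(\pi)$ is realized by $\pi$ at $c$, and $p(z)$ has the
  same realizer as $f(z)$. So $c \Vdash \forall z\, f(z) = p(z)$ by
  lemma \ref{lem:rep}.

  Next let $p$ be realized by $\pi$ and forced to vanish on $Z(r)$.
  Then $\pi$ is zero in $B_r$, so
  $\pi \leq \rho_0 \vee \dots \vee \rho_k$ for some $k \in \nat$.
  Therefore $c \Vdash p \leq r_0 \vee \dots \vee r_{\num{k}}$.
\end{proof}

For local choice we have to turn a cover of the site into an internal
Stone space. We use the fact that the realizer of a presentation only
sees the generators and relations indexed by numerals.

\begin{lemma}[$\sd + \lc$]
  \label{lem:lc}
  $\lc$ is forced.
\end{lemma}

\begin{proof}
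  Suppose that $c \Vdash \forall z : Z(r)\, \tr{E(z)}$. By lemma
  \ref{lem:single} there is a basic cover
  \[
    d = (\Gamma, z, v_0 : D_0, v_1 : D_1, \ldots;\; C)
    \longrightarrow c_r
  \]
  with a realized term $a : E(z)$ at $d$. Write $\iota : B_r \to C$
  for the injection. Choose a presentation
  $C \cong B[X]/(\tau_k \mid k \in \nat)$ over $B$. Let $g_j$ be a
  Boolean term representing the image under $\beta$ of the $j$th
  generator of $C$. Extend $\Gamma$ to $\Gamma'$ by the following
  declarations, for all $j, k \in \nat$. We write $[t]$ for the
  substitution $z \mapsto q(t)$, $v_j \mapsto \hat v_j(t)$.
  \begin{enumerate}
  \item $r' : \N \to \pol$, a map $q : Z(r') \to Z(r)$, and a proof
    that $q$ is surjective.
  \item $\hat v_j : \prod_{t : Z(r')} D_j[t]$.
  \item A proof of $r'(\num{k}) = \beta(\tau_k)$.
  \item A proof of $\forall t : Z(r')\; t(\num{j}) = g_j[t]$.
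  \end{enumerate}

  We claim that $\Gamma'$ is finitely satisfiable. A finite part of it
  involves item 3 only for $k < K$, item 4 only for $j < J$, and item
  2 only for a finite telescope $\Xi$ of the $v_j$. Enlarge $J$ so
  that $\tau_0, \ldots, \tau_{K-1}$ involve only
  $X_0, \ldots, X_{J-1}$. Then enlarge $\Xi$ so that, in the context
  $\Gamma, z, \Xi$, the terms $g_0, \ldots, g_{J-1}$ are defined and
  are provably a zero of $\beta(\tau_k)$ for each $k < K$.

  We now argue in $T$, in context $\Gamma$. We have
  $\forall z\, \tr{\Xi}$. By $\lc$ there exist $r''$, a surjection
  $q'' : Z(r'') \to Z(r)$ and a section of $\Xi$ over $q''$.
  Substituting these into $g_j$ gives a function $Z(r'') \to \two$,
  which by $\sd$ is given by a polynomial $p_j$, for each $j < J$.
  Write $p^+$ for the result of replacing each $X_i$ by $X_{i+J}$ in
  $p$. Let $r'$ be the sequence
  \[
    \beta(\tau_0), \ldots, \beta(\tau_{K-1}), \quad
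    X_0 + p_0^+, \ldots, X_{J-1} + p_{J-1}^+, \quad
    (r''_0)^+, (r''_1)^+, \ldots
  \]
  where the binary $+$ is symmetric difference. A zero of the last two
  groups is a point of $Z(r'')$ preceded by the values of
  $g_0, \ldots, g_{J-1}$ at that point. It is automatically a zero of
  the first group. So $Z(r') \simeq Z(r'')$, and transferring $q''$
  and the section along this equivalence satisfies our finite part.
  This proves the claim.

  Thus $c' := (\Gamma'; B)$ is a basic cover of $c$. By item 3 we can
  realize $r'$ at $c'$ by $(\tau_k)_k$, and then
  $c'_{r'} = (\Gamma', t : Z(r');\, C)$. By item 4, the substitution
  $[t]$ and the identity of $C$ form a morphism $c'_{r'} \to d$ over
  $c$. Restricting $(z, a)$ along it realizes $(q(t), a[t])$. By lemma
  \ref{lem:rep}, we obtain realizers of $q$ and of
  $\lambda t.\, a[t]$ at $c'$.

  It remains to show that $c'_r \Vdash \exists t\; q(t) = z$. By
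  construction, the realizer of $q(t)$ at $c'_{r'}$ is the image under
  $\iota$ of the generators of $B_r$. So the projection and $\iota$
  form a morphism
  \[
    (\Gamma', z : Z(r), t : Z(r'), h : q(t) = z;\; C)
    \longrightarrow c'_r .
  \]
  It is a basic cover, since $q$ is surjective in $\Gamma'$ and
  $\iota$ is injective. On it $t$ is realized, and $q(t)$ and $z$ are
  provably equal and have the same realizer, as required.
\end{proof}

\section{Applications}

\subsection{Canonicity}

\begin{theorem}
  \label{thm:main}
  Let $T$ be obtained from $\hott$ or $\ett$ by adding any set of
  compactness axioms and any selection from
  \[
    \markov, \quad \fan, \quad \cc, \quad \dc, \quad \sd, \quad
    \sd + \lc, \quad \res \ (\text{for } \hott).
  \]
  Then $T$ is consistent and has canonicity.
\end{theorem}

\begin{proof}
  Build $\gl$ over the site $\lsite$ of $T$. By theorem \ref{thm:glue}
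  or \ref{thm:glueext}, lemmas \ref{lem:mp}--\ref{lem:lc} and part
  \ref{force:ax} of proposition \ref{prop:force}, all constants of $T$
  have realizers. So we may take $T_0 = T$, and every closed term is
  realized at $\top$.

  The algebra of $\top$ is $2$. It is nontrivial, so $\zero$ has no
  closed term. Its Stone space is a point, so by lemma
  \ref{lem:numbers} the realizer of a closed term $t : \N$ is a number
  $k$ such that $T \vdash t = \num{k}$.
\end{proof}

If the axioms of $T$ are computably enumerable, then $k$ and the
identification can be computed from $t$, by searching through
derivations.

\begin{corollary}
  \label{cor:rs}
  For each $n \geq 2$, the theories $\ett + \llpo_n$ and
  $\hott + \llpo_n$ have canonicity. In particular, the conjecture of
  \cite[Section 8.2]{rs} holds for type theory with bracket types.
\end{corollary}

\begin{proof}
  Apply proposition \ref{prop:compact}. Terms in the context
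  $(x : \llpo)$ are the same as closed terms over the constant for
  $\llpo$.
\end{proof}

\begin{corollary}
  \label{cor:ssd}
  Synthetic Stone duality has canonicity, with or without
  propositional resizing.
\end{corollary}

\begin{proof}
  Apply proposition \ref{prop:ssd}. Replacing propositional axioms by
  equivalent ones changes closed terms of type $\N$ only up to
  provable equality.
\end{proof}

\subsection{Existence Properties}

The first two parts below correspond to results for set theory in
\cite[Section 7.2]{rs}. They now hold in the presence of choice, and
with or without $\markov$.

\begin{theorem}
  Let $T$ be as in theorem \ref{thm:main}, and let $\phi$ be a closed
  family of propositions over $\N$.
  \begin{enumerate}
  \item If $T \vdash \exists! n\, \phi(n)$, then
    $T \vdash \phi(\num{k})$ for some $k \in \nat$.
  \item If $T \vdash \exists n\, \phi(n)$, then
    $T \vdash \phi(\num{0}) \vee \dots \vee \phi(\num{m})$ for some
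    $m \in \nat$.
  \item Every closed term $f : \two^\N \to \N$ is provably equal to a
    function that reads a fixed number of bits and looks up its value
    in a finite table of numerals.
  \end{enumerate}
\end{theorem}

\begin{proof}
  In part 1 the type $\sum_n \phi(n)$ is a proposition, so it has a
  closed term, and we apply canonicity. In part 2, lemma
  \ref{lem:single} gives a realized witness on a basic cover of
  $\top$. If $m$ bounds its realizer, then the disjunction is provable
  on the cover, and so in $T$ by lemma \ref{lem:covers}. For part 3,
  let $r$ be constantly $0$. The realizer of $f(z)$ at $\top_r$ is a
  locally constant function $\nu$ on Cantor space, and $T$ proves
  $f(z) = \beta(\nu)$ for the variable $z$.
\end{proof}

\subsection{Synthetic Algebraic Geometry}

The theory $\sag$ of \cite{sag} extends $\hott$ by a constant
$\mathsf{R}$ for a commutative ring and by three axioms. As the axioms
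are propositions, we may state them in terms of presentations, with
polynomials given by lists of coefficients. For a finite list $f$ of
polynomials over $\mathsf{R}$ in finitely many variables, let $Z(f)$
be the type of their common zeros.
\begin{enumerate}
\item $\mathsf{R}$ is local: $0 \neq 1$, and if $x + y$ is invertible,
  then $x$ or $y$ is invertible.
\item Every function $Z(f) \to \mathsf{R}$ is merely given by a
  polynomial, and every polynomial vanishing on $Z(f)$ lies in the
  ideal $(f)$.
\item If $\forall z : Z(f)\, \tr{E(z)}$, then there exist polynomials
  $g_1, \ldots, g_l$ generating the unit ideal modulo $f$, and for
  each $i$ a section of $E$ over the subtype $D(g_i)$ of $Z(f)$ where
  $g_i$ is invertible.
\end{enumerate}

\begin{theorem}
  \label{thm:sag}
  $\sag$ has canonicity. Moreover, every closed term of type
  $\mathsf{R}$ is provably equal to the image of an integer.
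\end{theorem}

\begin{proof}
  We replace Boolean algebras by rings. An object $c = (\Gamma; B)$ of
  the site now has a countable commutative ring $B$ and a homomorphism
  $\beta$ from $B$ to the ring of terms of type $\mathsf{R}$ in
  $\Gamma$ modulo provable equality. Morphisms are defined as for
  $\lsite$. The generating covers are the families
  \[
    c[1/g_i] := (\Gamma, u : \beta g_i \text{ is invertible};\;
    B[1/g_i]) \longrightarrow c,
  \]
  where $g_1, \ldots, g_l$ generate the unit ideal of $B$ and
  $l \geq 0$. They are stable under pullback, and a composite of such
  families is refined by one. So every covering sieve contains one.
  Provability, and hence forcing, is local by axiom 1.

  Let $O(c) := B$, and let $O_\nat(c)$ be the set of locally constant
  functions $\Spec B \to \nat$. Both are sheaves: a matching family
  agrees on the objects $(\bot; B[1/g_i g_j])$, so it glues on
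  $\Spec B$. An element of $O_\nat(c)$ is a labelled complete system
  of orthogonal idempotents. By axiom 1 exactly one of their images in
  $\mathsf{R}$ is $1$, so it defines a term of type $\N$. The proof of
  lemma \ref{lem:numbers} now shows that $\tot{\N} \simeq O_\nat$ over
  $F\N$.

  Let $\mathsf{R}^\bullet(a)$ be the fibre of
  $\beta : O \to F\mathsf{R}$ at $a$. It is a set, and it is a sheaf
  because $F\mathsf{R}$ is separated. As $\beta$ is a homomorphism,
  the ring structure of $O$ realizes that of $\mathsf{R}$. So we can
  add $\mathsf{R}$ to $T_0$, and the realizers of $a : \mathsf{R}$ at
  $c$ are the $b \in B$ with $\beta b = a$.

  We check axiom 1. If $c \Vdash 0 = 1$, then $B$ is trivial and the
  empty family covers $c$. If $x$ and $y$ are realized by $b$ and
  $b'$, and $x + y$ is forced to be invertible, then $b + b'$ is a
  unit. So $c[1/b]$ and $c[1/b']$ cover $c$, and they force $x$ and
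  $y$ respectively to be invertible.

  Realized numbers are locally numerals. So for the other two axioms
  we may assume that the numbers of variables and equations, and the
  degree bounds, are numerals. A realized polynomial then has as its
  realizer a polynomial over $B$. Let $\rho$ be the list realizing
  $f$. A realizer of a term of $Z(f)$ at $(\Delta; C) \to c$ is a zero
  of $\rho$ in $C$ lying over that term. So, as in lemma
  \ref{lem:rep}, $\tot{Z(f)}$ is represented by
  \[
    c_f := (\Gamma, z : Z(f);\; B[X_1, \ldots, X_n]/(\rho)).
  \]

  For axiom 2, let $h : Z(f) \to \mathsf{R}$ be realized. The realizer
  of $h(z)$ at $c_f$ is the class of a polynomial over $B$, and its
  image under $\beta$ is a realized polynomial that is forced to agree
  with $h$. If a realized polynomial is forced to vanish on $Z(f)$,
  then its realizer is a combination $\sum_i \lambda_i \rho_i$, and
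  the $\lambda_i$ give realized witnesses.

  For axiom 3, the hypothesis gives a cover $(c_f[1/g_i])_i$ with a
  realized term of $E(z)$ on each piece. Lift the $g_i$ to polynomials
  over $B$. They give realized polynomials, which are forced to
  generate the unit ideal modulo $f$. Since
  $D(g_i) \simeq Z(f, Y g_i - 1)$ for a new variable $Y$, the object
  $c_f[1/g_i]$ represents $\tot{D(g_i)}$. So we obtain a realized
  section of $E$ over each $D(g_i)$ at $c$.

  Thus every closed term is realized at the terminal object, which is
  the empty context with the ring $\mathbb{Z}$. There $O$ has the
  value $\mathbb{Z}$, and $O_\nat$ has the value $\nat$ because
  $\Spec \mathbb{Z}$ is connected.
\end{proof}

\subsection{$\lpo$ as the Only Obstruction}

\begin{definition}
  An \emph{omniscience schema} is a classical tautology
  $\phi(p_1, \ldots, p_m;\, q_1, \ldots, q_n)$ of propositional logic.
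  As an axiom, it asserts $\phi$ whenever each $p_i$ has the form
  $\exists k\, \alpha_i(k) = 1$ with $\alpha_i : \two^\N$, and each
  $q_j$ is an arbitrary proposition.

  The \emph{fork} is the Kripke frame with a root $o$ and two maximal
  nodes $l$ and $r$. The schema is \emph{safe} if it holds at $o$
  under every valuation that gives each $p_i$ one of the values
  $\emptyset$, $\{l\}$, $\{o,l,r\}$.
\end{definition}

For example, $\markov$ is equivalent to the safe schema
$\neg\neg p_1 \to p_1$, and $\llpo$ to the safe schema
$\neg(p_1 \wedge p_2) \to \neg p_1 \vee \neg p_2$. The schema
$q_1 \vee (q_1 \to q_2 \vee \neg q_2)$ is also safe.

\begin{theorem}
  \label{thm:dichotomy}
  Let $\Phi$ be a set of omniscience schemas and let
  $T := \hott + \markov + \Phi$. The following are equivalent:
  \begin{enumerate}
  \item $T$ has canonicity.
  \item $T$ does not prove $\lpo$.
  \item Every member of $\Phi$ is safe.
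  \end{enumerate}
\end{theorem}

\begin{proof}
  To show $1 \Rightarrow 2$, note that $\hott$ with excluded middle is
  consistent \cite{kl}, is computably axiomatised, and proves the
  axioms of $T$. By Rosser's theorem there is a primitive recursive
  $\alpha$ such that this theory neither proves nor refutes
  $P := \exists k\, \alpha(k) = 1$. Since $P + \neg P$ is a
  proposition, $\lpo$ would give a closed term $t : \N$ with
  $t = 0 \leftrightarrow P$. Such a term is not provably equal to a
  numeral.

  To show $2 \Rightarrow 3$, suppose that $\phi \in \Phi$ is not safe.
  If $p$ has the value $\{l\}$, then the five upward closed subsets of
  the fork are the values of falsity, $p$, $\neg p$, $p \vee \neg p$
  and truth. So $\phi$ has a substitution instance $\psi(p)$ that
  fails at $o$ when $p$ has the value $\{l\}$, and in which each $p_i$
  is replaced by falsity, $p$ or truth. Hence $T$ proves $\psi(P)$ for
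  all $P$ of the form $\exists k\, \alpha(k) = 1$. To deduce $\lpo$ it
  suffices to show that
  \[
    \psi(p) \wedge (\neg\neg p \to p) \;\to\; p \vee \neg p
  \]
  is intuitionistically valid. If not, some finite Kripke model has a
  node satisfying the premise but not the conclusion. Take a maximal
  such node $w$. Every node strictly above $w$ satisfies $p$ or
  $\neg p$. Both kinds occur, since $w$ satisfies neither $\neg p$ nor
  $\neg\neg p$. Sending $w$ to $o$ and the two kinds to $l$ and $r$
  gives a bounded morphism onto the fork, with $p$ having the value
  $\{l\}$. So $\psi$ holds at $o$, which is a contradiction.

  To show $3 \Rightarrow 1$, regard each maximal $T$-consistent set
  $\Omega$ of closed propositions as a countable context. Every
  proposition in the context $\Omega$ is equivalent there to a closed
  one, by abstracting over finitely many hypotheses. So it is either
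  provable or refutable in $\Omega$. Let $\site$ be the full
  subcategory of $\K$ on $\bot$ and all such $\Omega$, with the
  trivial topology. It is equivalent to a poset with least element
  $\bot$, in which the $\Omega$ are pairwise incomparable. Here
  $\tot{\N}$ and $\tot{\two}$ are equivalent to the constant
  presheaves $\nat$ and $2$.

  By proposition \ref{prop:force}, forcing at $\bot$ treats the
  connectives classically. So $\bot$ forces every instance of a
  tautology. To a proposition $P$ with realized parameters at $\Omega$
  we assign the subset $v(P)$ of the fork given by
  \[
    o \in v(P) \text{ iff } \Omega \Vdash P, \qquad
    l \in v(P) \text{ iff } \Omega \vdash P, \qquad
    r \in v(P) \text{ iff } \bot \Vdash P.
  \]
  It is upward closed, and $v$ commutes with the connectives. At $l$
  this holds because $\Omega$ is consistent and decides every
  proposition, and at $o$ it is proposition \ref{prop:force}.

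  Let $P$ be $\exists k\, \alpha(k) = 1$, with $\alpha$ realized at
  $\Omega$. If $\bot \Vdash P$, then some $\alpha(\num{k})$ has the
  realizer $1$ at $\bot$. It then has the same realizer at $\Omega$,
  so $\Omega \Vdash P$. Hence $v(P)$ is $\emptyset$, $\{l\}$ or
  $\{o,l,r\}$, and $\Omega$ forces every instance of a safe schema.

  So all axioms of $T$ are forced, and every closed term $t : \N$ has
  a global realizer. As $\site$ is connected, this is a single
  $k \in \nat$, and $\Omega \vdash t = \num{k}$ for every $\Omega$.
  Therefore $t \neq \num{k}$ is inconsistent with $T$. Since equality
  on $\N$ is decidable, $T \vdash t = \num{k}$.
\end{proof}

In particular, canonicity of $\hott + \markov + \Phi$ is decidable for
finite $\Phi$, and schemas that preserve canonicity separately also
preserve it together.

\section{Connections to Other Work}
\label{sec:connections}

\subsection{Connections to Homotopy Theory}

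Bocquet \cite{bocquet} obtains a homotopical global sections functor
by freely adjoining extension operations to the syntax inside cubical
sets, and then deducing fibrancy from trivial fibrancy. He traces this
idea to the construction of truncations in \cite{sag}. Lemmas
\ref{lem:res} and \ref{lem:kan} follow the same principle. We adjoin
variables to a context rather than operations to a model, which leaves
the closed terms unchanged and avoids the frame model used in
\cite{ks}. The outcome is a cosimplicial resolution in the style of
Dwyer and Kan \cite{dk}, formed among pro-objects; compare \cite{bs}.
The clauses for products, sums and universes in theorem \ref{thm:glue}
are the standard ones for gluing \cite{shulmaninv, khs}.

\subsection{Connections to Proof Theory}

The plan of making $\llpo$ true on a cover that leaves the natural
numbers unchanged comes from \cite{rs}, which builds on Van Oosten
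\cite{vanoosten}. The objects $(\bot; B)$ of $\lsite$ form the site of
light profinite sets of Clausen and Scholze, the intended semantics of
\cite{ssd}. Lurie \cite{ultra} uses a related category of Stone spaces
carrying sheaves of models. Adjoining a choice function with
prescribed values is close to the method of Friedman and \v{S}\v{c}edrov
\cite{fs}. The proof of theorem \ref{thm:dichotomy} adapts
Smory\'nski's technique of joining models under a new root
\cite{smorynski}, and the use of the fork goes back to Jankov's work
on weak excluded middle \cite{jankov}.

Our results provide a numeral and an identification for each closed
term. They do not provide reduction rules for the axioms, and their
proofs use a classical metatheory. We have also not treated cumulative
universes, or higher inductive types with judgemental computation
rules.

\end{document}
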